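\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\poa}{\mathsf{PoA}}
\newcommand{\SUM}{\mathsf{SUM}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\FH}{[\mathcal F]_{\mathrm H}}
\newcommand{\WM}{\mathcal{WM}_p}
\newcommand{\kk}{\bm k}
\newcommand{\lo}{\bm l}

\title{Free-Flow Routing Games:\\ How the Price of Anarchy Depends on Network Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $\theta$-free-flow game, the routes open to a commuter have empty-road travel times within a factor $1+\theta$ of each other. Benita, Bil\`o, Monnot, Piliouras and Vinci found the worst-case Price of Anarchy (PoA) of these games for two extreme families: arbitrary networks and disjoint paths. We bound the PoA of every single-commodity network $G$ through one integer, its \emph{zigzag width} $\nu(G)$. For latencies $a_ex^p+b_e$, the worst PoA over $G$ and its subgraphs equals an explicit function of $\nu(G)$ whenever $\nu(G)$ is below a threshold that tends to infinity as $\theta\to0$. Above the threshold, we give the optimal two-sided bounds, which determine $1-1/\poa$ up to a factor $16/15$. For quartic latencies and $\theta=1$, widths $1$, $2$ and $3$ give $1.3652$, $1.5544$ and $1.6701$, and all larger widths give values between $1.6954$ and $1.6994$. The bound known for disjoint paths extends to series-parallel networks, whereas planar single-commodity networks of treewidth three already reach the general bound. Finally, we determine the worst-case PoA for every class of latency functions, with no diversity assumption.
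\end{abstract}

\section{Introduction}

Drivers choose their routes one by one, and a city pays for the sum of their choices. The Price of Anarchy \cite{KP99} measures the loss as the ratio between the total travel time at equilibrium and the least possible total travel time. In the classical non-atomic model it is $4/3$ for affine latencies and about $2.15$ for the quartic latencies of the Bureau of Public Roads (BPR). Two parallel links are as bad as any network \cite{RT02,R03}.

The two-link example needs one route to be infinitely faster than the other when both are empty. The $\theta$-free-flow games of Bil\`o and Vinci \cite{BV20} and Benita et al.\ \cite{BBMPV} exclude this by capping the ratio at $1+\theta$. Benita et al.\ prove one tight bound for general games and a smaller one for networks of disjoint paths. For BPR latencies and $\theta=1$, a value that they support with data from Singapore, the bounds are $1.6994$ and $1.3652$.

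Topology therefore matters, but these results do not say how. The worst-case network of \cite{BBMPV} has many destinations, so the gap might come from the number of destinations and not from the shape of the roads. The smaller bound applies only when routes never meet. Moreover, both bounds are shown to be tight only for sufficiently diverse classes of latency functions. This leaves a basic question: \emph{given a network, what is its Price of Anarchy?}

\subsection{Our Contribution}

In Section~\ref{sec:model} we define the zigzag width $\nu(G)$ of a two-terminal network. It is $1$ for series-parallel networks, $2$ for the Wheatstone network, and at most half the number of vertices in general.

Theorem~\ref{thm:main} bounds the PoA in terms of $\nu(G)$, for all latency functions. The two bounds of \cite{BBMPV} are the cases $\nu=1$ and $\nu=\infty$ of one formula. In particular, their path-disjoint bound holds on all series-parallel networks (Corollary~\ref{cor:sp}). The lower bound in Theorem~\ref{thm:main} applies to every network, and not only to a specially built family. For latencies $a_ex^p+b_e$, this gives the exact PoA of each network whose width is below an explicit threshold, and optimal two-sided bounds for all other networks (Theorem~\ref{thm:bpr} and Table~\ref{tab}).

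We also strengthen the tightness part of the main theorem of \cite{BBMPV} in two ways. Theorem~\ref{thm:planar} shows that its bound is reached with one origin and one destination, on planar networks of treewidth three. Theorem~\ref{thm:all} removes the diversity hypothesis. It gives the exact worst-case PoA for an arbitrary class of latency functions, again reached with a single commodity. This value can be strictly below the bound of \cite{BBMPV}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$(p,\theta)$ & $\nu=1$ & $\nu=2$ & $\nu=3$ & $\nu=4$ & $\nu\ge5$\\
\hline\hline
$(1,1/2)$ & $1.0909$ & $1.1429$ & \multicolumn{3}{c|}{$[1.1538,\,1.1547]$}\\ \hline
$(1,1)$ & $1.1429$ & $1.2000$ & \multicolumn{3}{c|}{$[1.2000,\,1.2071]$}\\ \hline
$(4,1/2)$ & $1.2170$ & $1.3652$ & $1.4727$ & $1.5193$ & $[1.5193,\,1.5202]$\\ \hline
$(4,1)$ & $1.3652$ & $1.5544$ & $1.6701$ & \multicolumn{2}{c|}{$[1.6954,\,1.6994]$}\\ \hline
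\end{tabular}
\caption{The worst PoA over the subgraphs of any network with at least two paths and zigzag width $\nu$, for polynomial latencies of degree at most $p$. The values in the first column were known for disjoint paths, and the right endpoints were known as upper bounds \cite{BV20,BBMPV}.}
\label{tab}
\end{table}

\subsection{Related Work}

\emph{Free-flow games:} The closest works are \cite{BV20}, on affine latencies, and \cite{BBMPV}, on general ones. Theorem~\ref{thm:all} uses the two aggregate constraints of \cite{BBMPV} and the primal-dual method of Bil\`o \cite{B18}. Its new part is the matching single-commodity construction. The way we compare an equilibrium with an optimum edge by edge is due to Correa, Schulz and Stier-Moses \cite{CSS08}. Simulating scaled latency functions by copies of edges goes back to Roughgarden \cite{R03}.

\emph{Alternating paths and Braess graphs:} Paths that traverse some edges backwards have been used to bound Braess's paradox \cite{LRTW11}, the price of risk aversion \cite{NS15} and the effect of cost deviations \cite{KS19}. We borrow this idea. The bounds in \cite{NS15,KS19} count the forward segments of such a path. That count is too large here: it is unbounded on chains of Wheatstone networks, which have zigzag width $2$. The generalized Braess graphs are due to Roughgarden \cite{R06}. Nested Wheatstone networks appear in Lianeas, Nikolova and Stier-Moses \cite{LNS15}. We nest them with different weights, in order to average two instances.

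\emph{Topology and efficiency:} Series-parallel networks characterize the absence of Braess's paradox in undirected networks \cite{M06}, and they improve the PoA of atomic games \cite{HM24}. Cheng and Jiang \cite{CJ26} separate them from general networks with respect to the cost of approximate equilibria. Meir and Parkes \cite{MP18} introduced another measure of distance from series-parallel networks, the serial-parallel width. It is at most the number of edges of a longest path, hence at most $3$ on generalized Braess graphs, where the zigzag width is unbounded.

\section{Model and Definitions}\label{sec:model}

Throughout, $0<\theta<\infty$ and $[n]=\{1,\dots,n\}$.

\paragraph{Non-atomic Congestion Games.} A game has a finite set $E$ of resources and finitely many player types. Type $i$ has an amount $r_i$ of players and a family of strategies, which are subsets of $E$. Resource $e$ has a continuous non-decreasing latency function $\ell_e:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$. A \emph{flow} distributes the players of each type over its strategies. We denote a flow by its load vector $\kk=(k_e)_{e\in E}$. It is an \emph{equilibrium} if every used strategy $S$ minimizes $\sum_{e\in S}\ell_e(k_e)$ within its type. The total latency is $\SUM(\kk)=\sum_ek_e\ell_e(k_e)$. Equilibria exist and all have the same total latency \cite{BMW56,RT02}. The PoA is the ratio of this value to the minimum of $\SUM$, with $0/0=1$.

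\paragraph{Free-Flow Games.} The \emph{free-flow length} of a strategy $S$ is $\sum_{e\in S}\ell_e(0)$. A game is \emph{$\theta$-free-flow} if any two strategies of the same type have free-flow lengths within a factor $1+\theta$.

\paragraph{Latency Functions.} For a non-empty class $\F$, let $\FH=\{\ell-\ell(0):\ell\in\F\}$. As in \cite{BBMPV}, $\F$ is \emph{homogeneous} if all its functions vanish at $0$. It is \emph{weakly diverse} if it contains $\FH$ and a positive constant function. For an integer $p\ge1$, let $\WM=\{ax^p+b:a,b\ge0\}$.

\paragraph{Networks.} A \emph{network} is a finite directed multigraph with terminals $s\ne t$ such that $t$ is reachable from $s$. Unless we say otherwise, a \emph{path} is a simple directed $s$--$t$ path. A \emph{single-commodity game} has one type, whose strategies are all the paths. We identify edge sets with their incidence vectors and write $b(P)=\sum_{e\in P}b_e$.

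A network is \emph{plain} if it is acyclic and is the union of its paths. A \emph{subnetwork} is a plain subgraph with the same terminals. \emph{Series-parallel} networks are built from single edges by series and parallel composition. An \emph{expansion} of $G$ replaces each edge by a series-parallel network.

We write $\poa_\theta(G,\F)$ for the supremum of the PoA over the $\theta$-free-flow single-commodity games with latencies in $\F$ on $G$ \emph{or on a subgraph of $G$}. Subgraphs are included because the free-flow condition constrains unused paths too, so a road cannot be closed simply by making it long. Corollary~\ref{cor:iff} treats games on $G$ itself.

\paragraph{Zigzag Width.} Let $H$ be a plain network. A \emph{dicut} is the set of edges leaving a vertex set that contains $s$, avoids $t$, and is entered by no edge. Every path has exactly one edge in each dicut.

Consider a simple $s$--$t$ path $Q$ in the undirected graph underlying $H$. Each edge of $Q$ is \emph{forward} or \emph{backward}, according to the direction in which $Q$ traverses it. We call $Q$ a \emph{zigzag} if each forward edge lies in a dicut that contains no other edge of $Q$. The \emph{width} of an edge set is the size of a largest subset in which no two edges lie on a common path of $H$. By Dilworth's theorem \cite{D50}, applied to the reachability order on edges, a set of width $n$ is covered by $n$ paths. The width of a zigzag is the width of its set of forward edges.

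The \emph{zigzag width} $\nu(G)$ is the largest width of a zigzag in a subnetwork of $G$. Every path is a zigzag, so $\nu(G)\ge1$. Clearly $\nu$ does not increase when edges are deleted.

For $n\ge2$, the \emph{generalized Braess graph} $B_n$ has the edges $(s,v_i)$, $(v_i,w_i)$, $(w_i,t)$ for $i\in[n-1]$, and $(v_{i-1},w_i)$ for $i\in[n]$, where $v_0=s$ and $w_n=t$. The graph $B_2$ is the Wheatstone network. The following fact is proved in the appendix.

\begin{fact}\label{fact}
(a) A network with $N$ vertices has $\nu\le N/2$. (b) $\nu(B_n)=n$. (c) $\nu(G)=1$ if and only if every subnetwork of $G$ is series-parallel. (d) An expansion of $G$ has zigzag width at most $\nu(G)$.
\end{fact}

\begin{example}
In $B_2$, give latency $x$ to $(s,v_1)$ and $(w_1,t)$, latency $1$ to $(v_1,w_1)$, and latency $2$ to the other two edges. This game is $1$-free-flow. With unit demand, the equilibrium uses only $s,v_1,w_1,t$ and costs $3$. Splitting the demand evenly between the other two paths costs $5/2$. The ratio $6/5$ exceeds the bound $8/7$ for disjoint paths. The zigzag responsible is $s,w_1,v_1,t$, which has width $2$.
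\end{example}

\section{Price of Anarchy of Free-Flow Games}

We first outline the argument. The delay at equilibrium is the sum of the free-flow time and a congestion part. We split the congestion part in two. The first piece behaves like a game with homogeneous latencies, in which $\theta$ plays no role. The second piece is what the differences between free-flow lengths can sustain. We show that it is at most $\nu(G)\,\theta$ times the shortest free-flow length. This is the only point where the topology enters.

We now define the quantities in our bounds. Let $\Lambda_\theta(\F)$ be the infimum of all $\lambda\ge1$ for which there are $x,y\ge0$ with
\begin{equation}\label{eq:dual}
\lambda\, l\,\ell(l)\ \ge\ k\ell(k)+x(l-k)\ell(k)+y\big((1+\theta)k-l\big)\ell(0)
\qquad\forall\, k,l\ge0,\ \ell\in\F,
\end{equation}
where $\inf\emptyset=\infty$. For a homogeneous class $\G$ the last term vanishes, and we write $\gamma(\G)=\Lambda_\theta(\G)$. This is the quantity $\gamma(\G)$ of \cite{BBMPV}, with denominators cleared.

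For $f\in\G$, $k>0$ with $f(k)>0$, and $l\ge0$, put
\begin{equation}\label{eq:sample}
\delta=1-\frac lk,\qquad \phi=\frac lk\Big(1-\frac{f(l)}{f(k)}\Big).
\end{equation}
When $l\le k$, we call $(\delta,\phi)$ a \emph{sample} of $\G$. It records the relative saving $\phi$ obtained by diverting a fraction $\delta$ of the traffic of an edge. For $\delta\in[0,1]$, let $\Phi(\delta)$ be the supremum of $\sum_j\omega_j\phi_j$ over all convex combinations of samples with $\sum_j\omega_j\delta_j\le\delta$. If there are no samples, let $\Phi=0$. Then $\Phi$ is non-decreasing, with values in $[0,1]$. For real $m\ge1$, define
\begin{equation}\label{eq:eta}
\eta_{\theta,m}(\G)=\Big(1-\frac{m\theta}{1+m\theta}\,\Phi\big(1/m\big)\Big)^{-1}.
\end{equation}

\begin{remark}\label{rem}
Let $\G=\FH$. Theorems 1 and 2 of \cite{BBMPV} bound the PoA by $\max\{\gamma(\G),\gamma_\theta(\G)\}$ in general, and by $\max\{\gamma(\G),\eta_\theta(\G)\}$ for disjoint paths. In terms of samples, their quantities are given by
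\[
1-\frac1{\gamma_\theta(\G)}=\sup_{(\delta,\phi)}\frac{\theta\phi}{\delta+\theta},\qquad
1-\frac1{\eta_\theta(\G)}=\sup_{(\delta,\phi)}\frac{\theta\phi}{1+\theta}.
\]
Hence $\eta_{\theta,1}=\eta_\theta$. Also $\sup_{m\ge1}\eta_{\theta,m}=\gamma_\theta$. Indeed, $1-1/\eta_{\theta,m}=\theta\Phi(\delta)/(\delta+\theta)$ for $\delta=1/m$, and an inequality $\theta\phi\le c\,(\delta+\theta)$ with $c\ge0$ holds for all samples if and only if it holds for all points $(\delta,\Phi(\delta))$ with $0<\delta\le1$.
\end{remark}

\subsection{The Main Theorems}

\begin{theorem}\label{thm:main}
Let $G$ be a network, $\F$ a class of latency functions, and $\G=\FH$. Then
\[
\poa_\theta(G,\F)\le\max\Big\{\gamma(\G),\ \sup_{1\le m\le\nu(G)}\eta_{\theta,m}(\G)\Big\}.
\]
Conversely, let $\F$ be weakly diverse and let $M<\max\{\gamma(\G),\max_{j\in[\nu(G)]}\eta_{\theta,j}(\G)\}$. Then some expansion of a subnetwork of $G$ carries a $\theta$-free-flow game with latencies in $\F$ and PoA greater than $M$.
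\end{theorem}

By Fact~\ref{fact}(d), the upper bound also covers these expansions. It is therefore tight whenever the supremum over $m$ is attained at an integer.

\begin{proof}
Consider a game on $G$; the same argument applies to any subgraph. Delete the edges that lie on no path. Rescale the arguments of the latency functions so that the demand is $1$, which changes neither $\gamma$ nor $\Phi$.

Let $\kk$ be an equilibrium, $T=\{e:k_e>0\}$ its support, and $\lo$ any flow. We may assume that $T$ is acyclic. Indeed, $T$ consists of edges of shortest paths, so a cycle in $T$ has latency zero, and cancelling flow around it changes no latency. Put
\[
b_e=\ell_e(0),\quad c_e=\ell_e(k_e),\quad h_e=c_e-b_e,\quad L=\min_Pb(P),\quad C=\min_Pc(P)=\SUM(\kk).
\]
Then $h\ge0$, $h$ vanishes outside $T$, and $A:=h\cdot\kk\le C-L$. The equilibrium and free-flow conditions give
\begin{equation}\label{eq:one}
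h\cdot(\kk-\lo)=c\cdot(\kk-\lo)+b\cdot(\lo-\kk)\le\theta L .
\end{equation}

\begin{lemma}\label{lem:split}
There is a vector $u$ with $0\le u\le h$, $\ u\cdot\kk\le\nu(G)\,\theta L$, and $(h-u)\cdot(\kk-\lo)\le0$.
\end{lemma}

\begin{proof}
Form an auxiliary graph with a forward arc of length $h_e$ for each edge $e$, and a reversed arc of length $0$ for each $e\in T$. Let $d(v)$ be the distance from $s$ to $v$ in it. For $e=(v,w)$, put $g_e=d(w)-d(v)$. Then $g\le h$ everywhere, $g\ge0$ on $T$, and $g\cdot\kk=g\cdot\lo=d(t)$.

Let $u=h-g$ on $T$ and $u=0$ elsewhere. Then $0\le u\le h$, and
\[
(h-u)\cdot(\kk-\lo)=\sum_{e\in T}g_e(k_e-l_e)=\sum_{e\notin T}g_el_e\le0 .
\]
As $u\cdot\kk=A-d(t)$, it remains to show that $d(t)\ge A-\nu(G)\theta L$.

Among the shortest simple $s$--$t$ paths of the auxiliary graph, choose $Q$ with the fewest forward arcs. Let these be $e_1,\dots,e_r$, in order, and put $F=\{e_1,\dots,e_r\}$. Thus $d(t)=h(F)$. We claim that $H=T\cup F$ is a subnetwork and that $Q$ is a zigzag in it.

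Let $S_i$ be the set of vertices reachable from $s$ through reversed arcs and $e_1,\dots,e_{i-1}$. It contains all vertices of $Q$ before $e_i$. It contains no vertex of $Q$ after $e_i$. Otherwise there would be an $s$--$t$ path in the auxiliary graph with all forward arcs in $F\setminus\{e_i\}$, contrary to the choice of $Q$. So no edge of $F$ enters $S_i$, and $e_i$ is the only edge of $Q$ that crosses $S_i$. By definition, no edge of $T$ enters $S_i$ either. Hence $e_i$ lies on no cycle of $H$, and $H$ is acyclic. Each maximal run of forward edges of $Q$ starts and ends at vertices of $T$, so it extends to a path of $H$. Thus $H$ is plain, and the sets $S_i$ provide the required dicuts. This proves the claim.

Consequently, $F$ is covered by paths $P_1,\dots,P_n$ of $H$ with $n\le\nu(G)$. Let $z$ be the signed incidence vector of $Q$, equal to $1$ on forward edges and $-1$ on backward edges. Then $K=P_1+\dots+P_n-z$ is a non-negative flow of value $n-1$ in the acyclic graph $H$. It decomposes into paths, so $b\cdot K\ge(n-1)L$, and
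\[
b\cdot z\le n(1+\theta)L-(n-1)L=L+n\theta L .
\]
Let $\pi(v)$ be the distance from $s$ to $v$ in $G$ under the lengths $c$. Every edge $e=(v,w)$ has $c_e\ge\pi(w)-\pi(v)$, with equality on $T$. The backward edges of $Q$ are in $T$, so $c\cdot z\ge\pi(t)=C$. Therefore
\[
d(t)=h(F)\ge h\cdot z=c\cdot z-b\cdot z\ge C-L-n\theta L\ge A-\nu(G)\theta L .\qedhere
\]
\end{proof}

For each edge with $h_e>0$, define $(\delta_e,\phi_e)$ by \eqref{eq:sample} from $\ell_e-\ell_e(0)$, $k_e$ and $l_e$. On the other edges, $c_e=\ell_e(0)\le\ell_e(l_e)$. Since $C\le c\cdot\lo$, we get
\begin{equation}\label{eq:gain}
C-\SUM(\lo)\le\sum_el_e\big(c_e-\ell_e(l_e)\big)\le\sum_{e:\,h_e>0}h_ek_e\phi_e .
\end{equation}
Let $\lambda$ exceed the claimed bound, and put $\varepsilon=1-1/\lambda$. As $\lambda>\gamma(\G)$, inequality \eqref{eq:dual} holds for $\G$ with some $x\ge0$. Dividing it by $\lambda kf(k)$ gives $\phi_e\le\varepsilon+(x/\lambda-1)\delta_e$. Moreover, $\phi_e\le0$ when $\delta_e<0$. So, with $\xi=\max\{0,x/\lambda-1\}$,
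\begin{equation}\label{eq:line}
\phi_e\le\varepsilon+\xi\delta_e .
\end{equation}

Take $u$ from Lemma~\ref{lem:split}, and let $u'$ be its restriction to the edges with $l_e<k_e$. If $u'\cdot(\kk-\lo)\le\theta L$, put $u^*=u'$. Otherwise, scale $u'$ down to a vector $u^*$ with $u^*\cdot(\kk-\lo)=\theta L$. In both cases $0\le u^*\le h$ and
\[
A^*:=u^*\cdot\kk\le\nu(G)\theta L,\qquad u^*\cdot(\kk-\lo)\le\theta L,\qquad (h-u^*)\cdot(\kk-\lo)\le0 .
\]
The last inequality follows from Lemma~\ref{lem:split} in the first case and from \eqref{eq:one} in the second. Together with \eqref{eq:line}, it yields
\begin{equation}\label{eq:partone}
\sum_{e:\,h_e>0}(h_e-u_e^*)k_e\phi_e\le\varepsilon(A-A^*).
\end{equation}

Suppose that $A^*>0$, and put $m=\max\{1,A^*/(\theta L)\}\in[1,\nu(G)]$. The weights $u_e^*k_e/A^*$ define a convex combination of samples whose first coordinate is at most $\min\{1,\theta L/A^*\}=1/m$. Since $A^*\le m\theta L$,
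\begin{equation}\label{eq:parttwo}
\sum_{e:\,h_e>0}u_e^*k_e\phi_e\le A^*\Phi(1/m)\le\frac{m\theta}{1+m\theta}\Phi(1/m)\,(L+A^*)\le\varepsilon(L+A^*).
\end{equation}
If $A^*=0$, the sum on the left is zero and the final bound still holds. By \eqref{eq:gain}, \eqref{eq:partone} and \eqref{eq:parttwo}, $C-\SUM(\lo)\le\varepsilon(L+A)\le\varepsilon C$. That is, $C\le\lambda\,\SUM(\lo)$.

The lower bound is proved in Appendix~\ref{app:main}.
\end{proof}

The case $\nu(G)=1$, with Fact~\ref{fact}(c) and Remark~\ref{rem}, gives the following extension of Theorem 2 of \cite{BBMPV}.

\begin{corollary}\label{cor:sp}
If every subnetwork of $G$ is series-parallel, and in particular if $G$ is series-parallel, then $\poa_\theta(G,\F)\le\max\{\gamma(\FH),\eta_\theta(\FH)\}$.
\end{corollary}

Let $G+st$ be the undirected graph underlying $G$, with an extra edge between the terminals. If it has treewidth at most two, then it has no $K_4$ minor, and Corollary~\ref{cor:sp} applies (see Appendix~\ref{app:fact}). At treewidth three the improvement disappears.

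\begin{theorem}\label{thm:planar}
If $\F$ is weakly diverse, then the general bound $\max\{\gamma(\FH),\gamma_\theta(\FH)\}$ is tight for single-commodity games on plain networks $G$ such that $G+st$ is planar and has treewidth at most three.
\end{theorem}

The proof is in Appendix~\ref{app:planar}. We next drop the assumption on $\F$.

\begin{theorem}\label{thm:all}
For every class $\F$, the supremum of the PoA over all $\theta$-free-flow congestion games with latencies in $\F$ equals $\Lambda_\theta(\F)$. The supremum is the same for single-commodity games on plain networks.
\end{theorem}

\begin{proof}
Let $\kk$ be an equilibrium and $\lo$ any flow. Summing the equilibrium conditions and the free-flow conditions over the players gives
\begin{equation}\label{eq:agg}
\sum_e(l_e-k_e)\ell_e(k_e)\ge0,\qquad\sum_e\big((1+\theta)k_e-l_e\big)\ell_e(0)\ge0 .
\end{equation}
Summing \eqref{eq:dual} over the resources then gives $\lambda\,\SUM(\lo)\ge\SUM(\kk)$. The matching networks are built in Appendix~\ref{app:all}.
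\end{proof}

\subsection{Polynomial Latency Functions}

For $\F=\WM$, the samples are the points $(\delta,\varphi(\delta))$ with $\varphi(\delta)=(1-\delta)-(1-\delta)^{p+1}$. The function $\varphi$ is concave and is largest at $\delta_p=1-(p+1)^{-1/p}\le1/2$. Hence $\Phi(\delta)=\varphi(\min\{\delta,\delta_p\})$, and \eqref{eq:eta} becomes
\[
V(m)=\frac{1+m\theta}{1+m\theta\big(1-\varphi(\min\{1/m,\delta_p\})\big)} .
\]
We show in Appendix~\ref{app:bpr} that $V$ increases strictly up to a point $m^*>2$ and then decreases strictly. So $V(m^*)=\gamma_\theta$. The point $m^*=m^*(p,\theta)$ is determined by
\begin{equation}\label{eq:threshold}
m\le m^*\iff(1+\theta)\big((p+1)\rho^p-1\big)\le p\rho^{p+1},\qquad\text{where }\rho=1-1/m .
\end{equation}
For example, $m^*=1+\sqrt{1+1/\theta}$ when $p=1$, and $m^*>3$ for every $\theta$ when $p=4$. For every $p$, $m^*\to\infty$ as $\theta\to0$. Put $V^\circ=\max\{V(\lfloor m^*\rfloor),V(\lceil m^*\rceil)\}$.

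\begin{theorem}\label{thm:bpr}
Let $G$ be a network with at least two paths.
\begin{enumerate}
\item[(i)] If $\nu(G)\le m^*$, then $\poa_\theta(G,\WM)=V(\nu(G))$.
\item[(ii)] If $\nu(G)>m^*$, then $V^\circ\le\poa_\theta(G,\WM)\le V(m^*)$. Moreover, $1-1/V^\circ\ge\frac{15}{16}\big(1-1/V(m^*)\big)$.
\item[(iii)] Both bounds on the PoA in (ii) are optimal. We have $\poa_\theta(B_n,\WM)=V^\circ$ for every $n>m^*$, and the supremum of $\poa_\theta(G,\WM)$ over the networks with $\nu(G)>m^*$ is $V(m^*)$.
\end{enumerate}
\end{theorem}

The class $\mathcal P_p$ of all polynomials of degree at most $p$ with non-negative coefficients has the same $\Phi$, because $f(l)/f(k)\ge(l/k)^p$ for $l\le k$. By Theorem~\ref{thm:main}, parts (i) and (ii) therefore hold for $\mathcal P_p$ whenever $\gamma([\mathcal P_p]_{\mathrm H})\le V(1)$. This covers Table~\ref{tab}, since $\gamma([\mathcal P_4]_{\mathrm H})\approx1.1676$ \cite{BBMPV}.

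Series-parallel networks can be recognized from the PoA even when no edge may be deleted.

\begin{corollary}\label{cor:iff}
Let $G$ be a plain network. The supremum of the PoA over the $\theta$-free-flow games on $G$ itself with latencies in $\WM$ is at most $V(1)=\eta_\theta$ if $G$ is series-parallel. Otherwise it is at least $V(2)=\eta_{2\theta}>\eta_\theta$.
\end{corollary}

\section{Interpretation and Discussion of the Results}

\subsection{What the Zigzag Width Determines}

The zigzag width is more than a convenient way to state a bound. By Theorem~\ref{thm:bpr}(i), two networks with at least two paths each have the same value $\poa_\theta(\cdot,\WM)$ for all small $\theta$ if and only if they have the same zigzag width. For affine latencies, the value is $1+\theta/4+O(\theta^2)$ when $\nu=1$, and $1+(1-1/\nu)\theta+O(\theta^2)$ when $\nu\ge2$. By Fact~\ref{fact}, we also get the exact worst case among networks with $N\ge4$ vertices, namely $V(\lfloor N/2\rfloor)$, provided that $\lfloor N/2\rfloor\le m^*$.

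One would like a formula in $\nu(G)$ that is valid for all networks and all $\theta$. If $m^*$ is an integer, then $V(\min\{\nu(G),m^*\})$ is such a formula. For every other $\theta$, none exists. Indeed, $V^\circ<V(m^*)$ in that case, so Theorem~\ref{thm:bpr}(iii) gives a network $G$ whose PoA exceeds that of $B_{\nu(G)}$, although both have the same width.

\subsection{One Commodity vs Many}

Theorems~\ref{thm:planar} and~\ref{thm:all} show that restricting to a single commodity does not improve the worst case. For weakly diverse classes, planarity does not improve it either. The gap found in \cite{BBMPV} is thus a matter of network shape. On the other hand, Theorem~\ref{thm:main} cannot be applied to each commodity separately: in the multi-destination lower bound of \cite{BBMPV}, every commodity has just two routes.

\subsection{Classes That Are Not Weakly Diverse}

Let $\F$ consist of the single function $\ell(x)=1+\min\{x,1\}$. Then $\gamma(\FH)\ge4/3$. To see this, take $k=1$ in \eqref{eq:dual} for $\FH$. The choice $l=1/2$ gives $\lambda\ge4-2x$, and $l\to\infty$ gives $\lambda\ge x$. So the bound of \cite{BBMPV} is at least $4/3$ for every $\theta$. However, $l(\ell(k)-\ell(l))\le k\ell(k)/8$ for all $k,l\ge0$. As in \cite{CSS08}, the choice $\lambda=x=8/7$, $y=0$ then shows that $\Lambda_\theta(\F)\le8/7$. The diversity hypothesis of \cite{BBMPV} therefore cannot be removed without changing the formula.

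\subsection{Heterogeneous Populations}

Benita et al.\ ask about populations in which $\theta$ varies. Suppose that type $i$ has its own parameter $\theta_i$ and shortest free-flow length $L_i>0$. Then \eqref{eq:agg} holds with the average $\bar\theta=\sum_ir_iL_i\theta_i/\sum_ir_iL_i$. So the PoA is at most $\Lambda_{\bar\theta}(\F)$. By Theorem~\ref{thm:all}, this is the best bound in terms of $\bar\theta$.

\section{Concluding Remarks}

The two known bounds for free-flow games are the ends of a single scale, and the zigzag width locates each single-commodity network on it. Two questions remain open. First, when $\nu(G)>m^*$ we obtain the optimal interval, but not the exact PoA of each individual network. Such a value must depend on more than $\nu(G)$. Second, Theorem~\ref{thm:all} covers all latency classes, but the lower bounds for prescribed topologies still assume weak diversity.

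\appendix
\section{Omitted Proofs}

\subsection{Proof of Fact~\ref{fact}}\label{app:fact}

(a) The maximal forward runs of a zigzag are vertex-disjoint. Each has at least two vertices and lies on a path.

(b) Consider the undirected path $s,w_1,v_1,w_2,\dots,v_{n-1},t$. Its forward edge $(v_i,w_{i+1})$ is its only edge crossing the set $\{s,v_1,w_1,\dots,v_i,w_i\}$, which no edge enters. So it is a zigzag. No path contains two of its $n$ forward edges, so $\nu(B_n)\ge n$. The reverse inequality follows from (a).

(c) By induction on the construction, every simple undirected path between the terminals of a series-parallel network is directed. So its zigzags have width $1$. For the converse, we use the theorem of Duffin \cite{D65}, in the directed form of \cite{VTL82}: an acyclic digraph with one source and one sink that is not series-parallel contains a subdivision of $B_2$.

Call the branch vertices $s',v,w,t'$. Adding directed paths from $s$ to $s'$ and from $t'$ to $t$ gives a subnetwork $W$. Let $Q$ be the undirected path through $s,s',w,v,t',t$. For a forward edge of $Q$ before $w$, the vertices of $Q$ preceding it form a set that no edge enters. For a forward edge after $v$, the complement of the vertices of $Q$ following it is such a set. So $Q$ is a zigzag. No path meets both of the branches $s'w$ and $vt'$, so its width is at least $2$. Note also that $W+st$ has a $K_4$ minor.

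(d) A subnetwork $H'$ of an expansion projects to a subnetwork $H$ of $G$. By the first sentence of (c), a zigzag $Q'$ of $H'$ crosses each series-parallel piece along a directed path, forwards or backwards. So it projects to a simple undirected path $Q$ of $H$. Restricting the vertex sets that define the dicuts for $Q'$ to the vertices of $H$ shows that $Q$ is a zigzag. Two forward edges of $Q'$ lie on a common path of $H'$ if their projections coincide or lie on a common path of $H$. Hence the width of $Q'$ is at most that of $Q$. \qed

\subsection{Tools for the Lower Bounds}

Let $\overline\F$ be the class of finite sums $\sum_j\alpha_j\ell_j(\beta_jx)$ with $\ell_j\in\F$ and $\alpha_j,\beta_j\ge0$. It contains the zero function. Unless $\F$ is homogeneous, it contains all non-negative constants.

\begin{lemma}\label{lem:sim}
Consider a unit-demand game on a plain network $H$ with latencies in $\overline\F$. Suppose that $\SUM(\kk)>M\,\SUM(\lo)$ for an equilibrium $\kk$ and a flow $\lo$. Suppose also that either $\F$ is homogeneous, or the largest free-flow length is strictly less than $1+\theta$ times the smallest. Then some expansion of $H$ carries a $\theta$-free-flow game with latencies in $\F$ and PoA greater than $M$.
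\end{lemma}

\begin{proof}
Fix a large integer $N$ and set the demand to $N$. Replace each term $\alpha\ell(\beta x)$ of each edge by a series of $\lfloor\alpha N\rfloor+1$ bundles, each made of $q$ parallel edges with latency $\ell$. Here $q=\lceil N/\beta\rceil$ if $\beta>0$, and $q=N^2$ otherwise. If a load $Nx$ is split evenly in each bundle, then the latency of the series, divided by $N$, is
\[
\frac{\lfloor\alpha N\rfloor+1}{N}\,\ell(Nx/q).
\]
This converges to $\alpha\ell(\beta x)$ uniformly on $[0,1]$.

These functions define perturbed games on $H$. By even splitting, their flows and equilibria lift to flows and equilibria of the expansion, with total latency multiplied by $N^2$. Every limit point of equilibria of the perturbed games is an equilibrium of the original game. So the equilibrium cost converges, as do the cost of $\lo$ and the free-flow lengths. The claim follows for large $N$.
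\end{proof}

\begin{lemma}\label{lem:farkas}
If $1\le M<\Lambda_\theta(\F)$, then there are finitely many $k_j,l_j\ge0$, $\ell_j\in\F$ and $w_j>0$ with
\begin{gather*}
\sum_jw_j(l_j-k_j)\ell_j(k_j)\ge0,\qquad\sum_jw_j\big((1+\theta)k_j-l_j\big)\ell_j(0)\ge0,\\
\sum_jw_jk_j\ell_j(k_j)>M\sum_jw_jl_j\ell_j(l_j).
\end{gather*}
\end{lemma}

\begin{proof}
For $\lambda=M$, the constraints \eqref{eq:dual} define closed subsets of the quadrant $x,y\ge0$ with empty intersection. We show that finitely many of them already have empty intersection. The claim is then Farkas' lemma.

If $\F$ is homogeneous, we may fix $y=0$. Some $\ell(k)$ is positive, since $\Lambda_\theta(\F)>1$. The constraint for $(k,2k)$ bounds $x$, and compactness applies.

Otherwise, choose $\ell\in\F$ and $a>0$ with $\ell(a)<(1+\theta)\ell(0)$. The constraint for $(a,0)$ gives $y\le cx$ with $c=\ell(a)/((1+\theta)\ell(0))<1$. The constraint for $(0,a)$ bounds $x-y$ from above. Together they define a compact set, and compactness applies again.
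\end{proof}

The next lemma is essentially the lower bound in Corollary 1 of \cite{BBMPV}. We include a short proof.

\begin{lemma}\label{lem:hom}
If $\G$ is homogeneous and $M<\gamma(\G)$, then some series-parallel network carries a game with latencies in $\G$ and PoA greater than $M$.
\end{lemma}

\begin{proof}
We may assume that $M\ge1$. Apply Lemma~\ref{lem:farkas}, discard the indices with $\ell_j(k_j)=0$, and scale the weights so that the numbers $\omega_j=w_jk_j\ell_j(k_j)$ sum to $1$. Take parallel links with latencies $\ell_j(k_jx/\omega_j)/\ell_j(k_j)$. The loads $\omega_j$ form an equilibrium of cost $1$. The loads $\omega_jl_j/k_j$ sum to at least $1$ and have total latency $\sum_jw_jl_j\ell_j(l_j)<1/M$. Decrease them until they sum to $1$, and apply Lemma~\ref{lem:sim}.
\end{proof}

For $\rho\in[0,1]$, a \emph{$\rho$-template} on a plain network consists of edge weights $h\ge0$ and unit flows $\kk,\lo$ such that
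\begin{itemize}
\item[(T1)] $\rho\le h(P)\le1$ for every path $P$;
\item[(T2)] $h\cdot\kk=1$;
\item[(T3)] $l_e=\rho k_e$ whenever $h_e>0$.
\end{itemize}
A single edge with weight $1$ carries a $1$-template. A plain network with two distinct paths carries a $0$-template: route $\kk$ on the first and $\lo$ on the second, and give weight $1$ to one edge of the first that is not on the second, and weight $0$ to all other edges.

\begin{lemma}\label{lem:template}
Let $m\ge1$, and let $H$ carry a $(1-1/m)$-template.
\begin{enumerate}
\item[(i)] If $\F$ is weakly diverse and $M<\eta_{\theta,m}(\FH)$, then some expansion of a subnetwork of $H$ carries a $\theta$-free-flow game with latencies in $\F$ and PoA greater than $M$.
\item[(ii)] $\poa_\theta(H,\WM)\ge V(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that samples exist. Delete the edges used by neither flow, so that $k_e>0$ whenever $h_e>0$. Let $\pi(v)$ be the largest $h$-weight of a directed path from $s$ to $v$. Then $\pi(t)=1$. Choose a function $\tau$ on the vertices that increases strictly along edges, with $\tau(s)=0$ and $\tau(t)=1$. Fix $\theta'\in(0,\theta]$, and for $e=(v,w)$ put
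\[
b_e=\tau(w)-\tau(v)+m\theta'\big(\pi(w)-\pi(v)-h_e\big)>0 .
\]
By (T1), every path has $b(P)=1+m\theta'(1-h(P))\in[1,1+\theta']$.

Take a convex combination of samples $(\delta_j,\phi_j)$ with positive weights $\omega_j$ and $\bar\delta=\sum_j\omega_j\delta_j\le1/m$. If sample $j$ arises from $f$ and $k$, put $g_j(x)=f(kx)/f(k)$. Then $g_j(0)=0$, $g_j(1)=1$ and $\phi_j=(1-\delta_j)(1-g_j(1-\delta_j))$.

Give each edge with $h_e=0$ the constant latency $b_e$. Replace each edge with $h_e>0$ by parallel copies, where copy $j$ has latency
\[
b_e+m\theta'h_e\,g_j\big(x/(\omega_jk_e)\big).
\]
Route $\kk$ with load $\omega_jk_e$ on copy $j$. Every path then costs $1+m\theta'$, so this is an equilibrium.

By (T3), the unit flow $(1-m\bar\delta)\kk+m\bar\delta\,\lo$ has load $(1-\bar\delta)k_e$ on each edge with $h_e>0$. Route it with load $\omega_j(1-\delta_j)k_e$ on copy $j$. Compared with the equilibrium latencies, it saves $m\theta'h_ek_e\omega_j\phi_j$ on this copy. By (T2), its total latency is $1+m\theta'-m\theta'\sum_j\omega_j\phi_j$.

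For (i), take $\theta'<\theta$ close to $\theta$, take $\sum_j\omega_j\phi_j$ close to $\Phi(1/m)$, and apply Lemma~\ref{lem:sim}. For (ii), take $\theta'=\theta$ and the single sample with $\delta=\min\{1/m,\delta_p\}$. No copies are needed, and all latencies are in $\WM$.
\end{proof}

\subsection{The Lower Bound in Theorem~\ref{thm:main}}\label{app:main}

\begin{lemma}\label{lem:zig}
For every integer $j$ with $2\le j\le\nu(G)$, some subnetwork of $G$ carries a $(1-1/j)$-template.
\end{lemma}

\begin{proof}
Let $Q$ be a zigzag of width $\nu(G)$ in a subnetwork $H$, with forward edges $e_1,\dots,e_r$ in order. Let $D_a$ be a dicut that meets $Q$ only in $e_a$, and let $S_a$ be the vertex set defining it. The vertices of $Q$ before $e_a$ are in $S_a$, and those after $e_a$ are not.

Adding an edge to a set raises its width by at most one. So $\{e_1,\dots,e_i\}$ has width exactly $j$ for some $i$. Choose $I\subseteq[i]$ with $|I|=j$ such that no path contains two edges of $F_0=\{e_a:a\in I\}$. Choose paths $P_1,\dots,P_j$ that cover $e_1,\dots,e_i$, with $e_i\in P_1$. Each of these paths contains exactly one edge of $F_0$, and each edge of $F_0$ lies on exactly one of them.

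Let $Q'$ follow $Q$ up to and including $e_i$, and then follow $P_1$ to $t$. The head of $e_i$ is outside $S_a$ for all $a\le i$, and no edge enters these sets. Hence $Q'$ is simple and meets $D_a$ only in $e_a$, for each $a\le i$. Let $z$ be its signed incidence vector. The paths $P_1,\dots,P_j$ cover all forward edges of $Q'$. So $K=P_1+\dots+P_j-z$ is a non-negative flow of value $j-1$, and it vanishes on $F_0$. Define
\[
h=\frac1j\sum_{a\in I}\big(D_a\setminus\{e_a\}\big),\qquad\kk=\frac K{j-1},\qquad\lo=\frac{P_1+\dots+P_j}j .
\]
Every path has $h(P)=1-|P\cap F_0|/j\in\{1-1/j,\,1\}$, which is (T1). The flow $\kk$ avoids $F_0$, which gives (T2). If $h_e>0$, then $z_e=0$, so $l_e=K_e/j=(1-1/j)k_e$. This is (T3).
\end{proof}

Lemmas~\ref{lem:zig} and~\ref{lem:template}(i) give the lower bound $\eta_{\theta,j}(\G)$ for $2\le j\le\nu(G)$. For $j=1$, doubling one edge of a path of $G$ gives an expansion with a $0$-template. For $\gamma(\G)$, substitute the network of Lemma~\ref{lem:hom} for one edge of a path, and give the other edges the zero function. All these latencies belong to $\G\subseteq\F$, and all free-flow lengths are zero. \qed

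\subsection{Proof of Theorem~\ref{thm:planar}}\label{app:planar}

Suppose that $H_1$ and $H_2$ carry templates with parameters $\rho_1>\rho_2$, and put $\rho=(\rho_1+\rho_2)/2$. In the Wheatstone network on $s,v,w,t$, replace $(s,v)$ and $(w,t)$ by copies of $H_1$. Replace $(s,w)$ and $(v,t)$ by copies of $H_2$. Halve the weights in all four copies, and give $(v,w)$ weight $0$.

In each copy of $H_i$, scale its flow $\lo$ by $1/2$ and its flow $\kk$ by $\rho_i/(2\rho)$. On $(v,w)$, put $l_{(v,w)}=0$ and $k_{(v,w)}=(\rho_1-\rho_2)/(2\rho)$. This defines two unit flows. We check that we have a $\rho$-template.

A path crosses either one copy of each network or two copies of $H_1$. So its weight is in $[\rho,1]$, which is (T1). Each copy of $H_i$ contributes $\rho_i/(4\rho)$ to $h\cdot\kk$, and these contributions sum to $1$, which is (T2). Finally, take an edge of positive weight in a copy of $H_i$, with old load $k_e$. Its new loads are $\rho_ik_e/2$ in $\lo$ and $\rho_ik_e/(2\rho)$ in $\kk$, which gives (T3).

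Start from a single edge ($\rho=1$) and two parallel edges ($\rho=0$). By induction on the denominator, we obtain a $\rho$-template for every dyadic rational $\rho\in[0,1]$.

The graph $B_2+st$ is $K_4$. Substituting a network $H$ for an edge amounts to gluing $H+st$ along that edge and then deleting the edge. This preserves planarity and treewidth at most three. So all these networks, their subnetworks, and the expansions of those have the required form.

For a sample $(\delta,\phi)$ with $0<\delta<1$, choose a dyadic $\delta'\in[\delta,1)$ close to $\delta$, and put $m=1/\delta'$. Then $1-1/\eta_{\theta,m}\ge\theta\phi/(\delta'+\theta)$. The remaining samples have $\phi=0$. By Remark~\ref{rem} and Lemma~\ref{lem:template}(i), these networks approach $\gamma_\theta(\FH)$. The term $\gamma(\FH)$ is approached by Lemma~\ref{lem:hom}. \qed

\subsection{The Lower Bound in Theorem~\ref{thm:all}}\label{app:all}

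If $\F$ is homogeneous, apply Lemma~\ref{lem:hom}. So assume that $\overline\F$ contains the constants, and let $1\le M<\Lambda_\theta(\F)$.

\paragraph{Step 1: normalization.} Take the data of Lemma~\ref{lem:farkas}, and let $J=\{j:k_j>0\}$. For $j\in J$, put $g_j(x)=w_jk_j\ell_j(k_jx)$ and $r_j=l_j/k_j$. Put $\kappa=\sum_{j\notin J}w_jl_j\ell_j(0)$. With sums over $J$, define
\[
C=\sum g_j(1),\quad C'=\sum r_jg_j(1)+\kappa,\quad L=\sum g_j(0),\quad U=\sum r_jg_j(0)+\kappa .
\]
The lemma gives $C\le C'$, $\ U\le(1+\theta)L$, and
\begin{equation}\label{eq:ratio}
C>M\Big(\sum r_jg_j(r_j)+\kappa\Big).
\end{equation}

Suppose that $U<L$. For all $j$ with $r_j>1$, replace $g_j$ by $(1-a)g_j+a\,g_j(1)$, where $a\in[0,1]$. This preserves $C$, $C'$ and \eqref{eq:ratio}. At $a=1$ we have $U-L\ge C'-C\ge0$, so some $a$ gives $U=L$. We may therefore assume that $L\le U\le(1+\theta)L$.

Now add to $J$ an index with $r_j=1$ and with $g_j$ a small positive constant. Then increase $\kappa$ slightly. Since $\theta>0$, we obtain
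\[
C<C',\qquad 0<L<U<(1+\theta)L,
\]
and \eqref{eq:ratio} still holds. By continuity, we may perturb the $r_j$ so that $r_j=n_j/n$ for positive integers $n_j$ and $n$. Let $n^*=\max_jn_j$.

\paragraph{Step 2: the network.} Fix large integers $R$ and $N$. Besides $s$ and $t$, the vertices are the pairs $(i,v)$ with $0\le i\le N$ and $v\in\{0,\dots,R\}^J$. Write $\bm1$ for the all-ones vector, $\bm e_j$ for the unit vectors, and $\bm n=(n_j)_{j\in J}$. Put $\psi(v)=\sum_jv_jg_j(1)/n$. We include the following edges whenever both ends exist:
\begin{itemize}
\item \emph{$j$-edges} $(i,v)\to(i,v+\bm e_j)$, with latencies specified below;
\item \emph{first resets} $(i,v+n\bm1)\to(i+1,v)$, with latency $0$;
\item \emph{second resets} $(i,v+\bm n)\to(i+1,v)$, with constant latency $\kappa$;
\item edges $s\to(0,v)$ with constant latency $\psi(v)$, and $(N,v)\to t$ with constant latency $\psi(R\bm1)-\psi(v)$.
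\end{itemize}
This graph is acyclic. Fix one monotone lattice path from $0$ to $n\bm1$ and one from $0$ to $\bm n$.

For $v\in\{0,\dots,R-n\}^J$, let $P_v$ be the following path. It enters at $(0,v)$. In each layer $i<N$, it follows the translate by $v$ of the first lattice path and then takes a first reset. It leaves from $(N,v)$. For $v\in\{n,\dots,R-n-n^*\}^J$, define $P_v'$ in the same way, using the second lattice path and second resets.

Let $\kk$ be the uniform unit flow on the paths $P_v$, and $\lo$ the uniform unit flow on the paths $P_v'$. Let $\varrho$ be the number of paths $P_v$ divided by the number of paths $P'_v$. Then $\varrho\to1$ as $R\to\infty$.

A $j$-edge used by $\lo$ has its ends in $\{n,\dots,R-n\}^J$. It therefore lies on exactly $n$ of the paths $P_v$, one for each $j$-step of the first lattice path. It lies on at most $n_j$ of the paths $P_v'$. Hence $k_e>0$ and $l_e/k_e\le\varrho r_j$.

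Delete all $j$-edges with $k_e=0$, and then everything that lies on no path. Give each remaining $j$-edge the latency $g_j(x/k_e)/n$. All latencies are in $\overline\F$.

\paragraph{Step 3: verification.} Consider any path. Suppose that it enters at $(0,v)$, leaves from $(N,v')$, and uses $N_1$ first resets and $N_2=N-N_1$ second resets. It then has $v_j'-v_j+N_1n+N_2n_j$ $j$-edges, for each $j$. So its cost under $\kk$ is
\[
\psi(R\bm1)+N_1C+N_2C'\ \ge\ \psi(R\bm1)+NC,
\]
with equality for the paths $P_v$. Thus $\kk$ is an equilibrium. The free-flow length of the path is $N_1L+N_2U+O(1)$, where the error term may depend on $R$ but not on $N$. For large $N$, all free-flow lengths are therefore within a factor strictly less than $1+\theta$. Finally,
\[
\SUM(\lo)\le\psi(R\bm1)+N\Big(\sum r_jg_j(\varrho r_j)+\kappa\Big).
\]
By \eqref{eq:ratio}, choosing first $R$ and then $N$ large gives $\SUM(\kk)>M\,\SUM(\lo)$. Lemma~\ref{lem:sim} completes the proof. \qed

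\subsection{Proof of Theorem~\ref{thm:bpr}}\label{app:bpr}

\paragraph{The function $V$.} Put $\beta=\varphi(\delta_p)$ and $\chi(m)=m\Phi(1/m)$, so that
\[
1-\frac1{V(m)}=\frac{\theta\chi(m)}{1+\theta m}.
\]
The function $\chi$ is continuously differentiable, and it equals $\beta m$ for $m\le1/\delta_p$. For larger $m$, writing $\delta=1/m$, we have $\chi''(m)=-p(p+1)(1-\delta)^{p-1}\delta^3<0$. Being concave and non-negative on $[1,\infty)$, $\chi$ is non-decreasing.

The derivative $V'(m)$ has the sign of $\chi'(m)(1+\theta m)-\theta\chi(m)$. This expression equals $\beta$ for $m\le1/\delta_p$. For larger $m$ it is strictly decreasing and equals
\[
p\rho^{p+1}-(1+\theta)\big((p+1)\rho^p-1\big),\qquad\rho=1-1/m,
\]
which tends to $-\theta p$. This proves the stated shape of $V$, the inequality $m^*>1/\delta_p\ge2$, and \eqref{eq:threshold}. For each fixed $m$ the expression is positive at $\theta=0$, so $m^*\to\infty$ as $\theta\to0$.

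\paragraph{Parts (i) and (ii).} By convexity of $l\mapsto l^{p+1}$, inequality \eqref{eq:dual} holds for $[\WM]_{\mathrm H}$ with $\lambda=1$ and $x=p+1$. So $\gamma=1$, and Theorem~\ref{thm:main} gives the upper bounds.

Lemmas~\ref{lem:zig} and~\ref{lem:template}(ii) give $\poa_\theta(G,\WM)\ge V(j)$ for $2\le j\le\nu(G)$. For $j=1$, take two distinct paths $P,P'$. The path $P$, together with the part of $P'$ from its first departure from $P$ to its first return, is a subnetwork with two paths. It carries a $0$-template. This proves the lower bounds.

For the factor $15/16$, let $\delta=1/m\le1/2$. Keeping two terms of the binomial expansion of $1-(1-\delta)^p$ gives
\[
\beta\ge\varphi(\delta)\ge p\delta(1-\delta)^{p-1}\Big(1-\delta+\frac{(p-1)\delta}2\Big)\ge p(p+1)(1-\delta)^{p-1}\delta^3 .
\]
Hence $|\chi''|\le\beta$ wherever $\chi''$ exists. Let $\tilde\chi$ interpolate $\chi$ linearly between consecutive integers. Then $\tilde\chi(m^*)\ge\chi(m^*)-\beta/8$. Since $\chi(m^*)\ge\chi(2)=2\beta$, we get $\tilde\chi(m^*)\ge\frac{15}{16}\chi(m^*)$. On each interval between consecutive integers, $\theta\tilde\chi(m)/(1+\theta m)$ is a ratio of affine functions, so it is largest at an endpoint. Therefore
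\[
1-\frac1{V^\circ}\ge\frac{\theta\tilde\chi(m^*)}{1+\theta m^*}\ge\frac{15}{16}\Big(1-\frac1{V(m^*)}\Big).
\]

\paragraph{Part (iii).} We show that a game on a subgraph of $B_n$ has PoA at most $V^\circ=\max_{j\in\mathbb N}V(j)$. We use the notation in the proof of Theorem~\ref{thm:main}. Now $\phi_e=\varphi(\delta_e)$, and $\varphi$ is concave on $(-\infty,1]$ and non-positive on $(-\infty,0]$. If $L=0$, that proof gives $A^*=0$ for every $\lambda>1$, so the PoA is $1$. Otherwise, scale the latencies so that $\theta L=1$, and put $a=C-L\ge0$. Every path has $h(P)\ge a-1$, and every path used by $\kk$ has $h(P)\le a$.

Every path consists of one \emph{middle edge} $(v,w)=(v_i,w_{i'})$, preceded by $(s,v)$ unless $v=s$, and followed by $(w,t)$ unless $w=t$. Put $X_v=h_{(s,v)}$ and $Y_w=a-h_{(w,t)}$, with $X_s=0$ and $Y_t=a$. Draw $\zeta$ uniformly from $[0,1)$, and write $\langle x\rangle=\lfloor x+\zeta\rfloor$. Define
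\[
\hat h_{(s,v)}=\langle X_v\rangle,\qquad
\hat h_{(v,w)}=\langle X_v+h_{(v,w)}\rangle-\langle X_v\rangle,\qquad
\hat h_{(w,t)}=\langle a\rangle-\langle Y_w\rangle .
\]
Then $\hat h\ge0$, $\hat h$ vanishes wherever $h$ does, and its expectation is $h$. For the path through $(v,w)$,
\[
h(P)-a=X_v+h_{(v,w)}-Y_w,\qquad\hat h(P)-\langle a\rangle=\langle X_v+h_{(v,w)}\rangle-\langle Y_w\rangle .
\]
So, with $j=\langle a\rangle$, every path has $\hat h(P)\ge j-1$, and every path used by $\kk$ has $\hat h(P)\le j$. It follows that $\hat A:=\hat h\cdot\kk\le j$ and $\hat h\cdot(\kk-\lo)\le1$.

If $\hat A>0$, then $j\ge1$, and Jensen's inequality gives
\[
\sum_{e:\,h_e>0}\hat h_ek_e\phi_e\le\hat A\,\Phi\big(\min\{1,1/\hat A\}\big)\le\chi(j)=\Big(1-\frac1{V(j)}\Big)(L+j)\le\Big(1-\frac1{V^\circ}\Big)(L+j).
\]
The final bound also holds when $\hat A=0$. The expectation of $L+j$ is $C$. By \eqref{eq:gain}, $C-\SUM(\lo)\le(1-1/V^\circ)C$, as required. With part (ii) and Fact~\ref{fact}(b), this gives $\poa_\theta(B_n,\WM)=V^\circ$ for $n>m^*$.

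If $m^*$ is an integer, then $V^\circ=V(m^*)$ and we are done. Otherwise, Theorem~\ref{thm:planar} gives networks whose PoA exceeds $V^\circ$ and is arbitrarily close to $\gamma_\theta=V(m^*)$. By part (i), they have $\nu>m^*$. \qed

\subsection{Proof of Corollary~\ref{cor:iff}}

The series-parallel case is Corollary~\ref{cor:sp}. Otherwise, let $W$ be the subnetwork in the proof of Fact~\ref{fact}(c), with branch vertices $s',v,w,t'$. Fix a topological order of $G$, and let $D$ be the dicut leaving the set of vertices up to and including $v$. Let $e^*\in D$ be the first edge of the branch $vw$.

Take $\tau$ as in the proof of Lemma~\ref{lem:template}. Give each edge of $G$ the increase of $\tau$ along it as a constant term, and add $\theta$ on the edges of $D\setminus\{e^*\}$. Paths through $e^*$ then have free-flow length $1$, and all others have free-flow length $1+\theta$. Add $\theta x^p$ to one edge of the branch $s'v$ and to one edge of the branch $wt'$. Add $Nx^p$ to every edge outside $W$. Let the demand be $1$.

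On $W$ alone, routing everything through $e^*$ is an equilibrium of cost $1+2\theta$. Moving $\delta_p\le1/2$ units to each of the other two paths gives total latency $1+2\theta-2\theta\varphi(\delta_p)$. The ratio is $V(2)$.

On $G$, the equilibrium cost is at most $1+2\theta$, because the path of $W$ through $e^*$ never costs more. So the equilibrium loads outside $W$ tend to $0$ as $N\to\infty$, and every limit point of the equilibria is an equilibrium on $W$. Hence the equilibrium cost on $G$ tends to $1+2\theta$, and the supremum of the PoA is at least $V(2)$. Finally, $V(2)=\eta_{2\theta}$ because $\Phi(1/2)=\Phi(1)$. \qed

\end{document}
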